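\documentclass[prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Proton (antiproton) elastic scattering in an analytic, crossing symmetric\\ and unitary model with a tripole pomeron and a maximal odderon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The tripole pomeron-odderon model of $pp$ and $\bar pp$ elastic scattering is rebuilt so that it obeys Mandelstam analyticity, crossing symmetry and the unitarity inequality for every partial wave at every energy, with an odderon that may be maximal at $t=0$. All pomeron and odderon scaling profiles compatible with these requirements are found. The exact range of the asymptotic coefficients of $\sigma_{tot}$, $\sigma_{el}$ and $\sigma_{tot}^{pp}-\sigma_{tot}^{\bar pp}$ follows.
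\end{abstract}

\maketitle

\section{Introduction}

The TOTEM measurement of $\rho$ at 13 TeV \cite{TOTEM} and the comparison of TOTEM and D0 cross sections \cite{D0} have made the crossing-odd amplitude a central question of elastic scattering. In the tripole model of Martynov \cite{M07,M13} both pomeron and odderon are pairs of branch points that collide at $t=0$, $j=1$. The model described the differential cross sections from 19 GeV to 7 TeV \cite{M13}. Its odderon carries a factor $t$. Without this factor one has the maximal odderon \cite{LN}, for which $\Delta\sigma=\sigma_{tot}^{pp}-\sigma_{tot}^{\bar pp}$ grows like $\ln s$. In \cite{M13} such a term was said to conflict with unitarity when $\sigma_{el}/\sigma_{tot}$ tends to a constant. It was later restored and fitted to the LHC data \cite{MN18,MN19}.

Its consistency is still disputed. The maximal odderon is incompatible with saturation of the black disk or of the unitarity limit \cite{FFKT,Troshin,TT}, and an argument from multiparticle unitarity has been raised against it \cite{KMR}. Petrov \cite{Petrov} found that the model of \cite{MN19} has either vanishing physical $t$-channel waves or a massless singularity in the $P$-wave. He left open whether a satisfactory extension to $t\neq0$ exists.

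Two positive results are closest to the present one. Gauron, {\L}ukaszuk and Nicolescu \cite{GLN} gave maximal odderon amplitudes with $s$-channel unitarity, fixed-$t$ analyticity and no massless $j=1$ state. They used a bounded eikonal with a step-like dependence on $b/\ln s$, and their example is asymptotically elastic (see the accounts in \cite{MN18,Troshin,TT}). Kupsch \cite{Kupsch} constructed amplitudes with Mandelstam analyticity, full crossing symmetry and the unitarity inequalities which grow like $s\ln^2s$. In the neutral pion case treated in his review there is no crossing-odd part, and unitarity is reached by scaling the amplitude down.

Here we impose these last requirements on $pp$ and $\bar pp$ scattering together and solve the resulting problem. Let $H=H_++iH_-$ be the limiting profile in the variable $x=b/\ln s$, where $H_+$ is the pomeron and $H_-$ the odderon. We prove that $H$ can occur if and only if $H_+^2+H_-^2\le H_+$ and $H$ vanishes beyond a radius smaller than $1/(2m_\pi)$. Necessary conditions of this type are classical \cite{LM,SR,AKM}. The main point is sufficiency for an arbitrary odderon, and the amplitude is given explicitly. From \cite{Kupsch} we borrow two ideas: to confine small partial waves to a sector, and to control remainders by a term with a positive spectral function.

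We first define the model, then state and prove the results, and finally apply them to the published parametrizations. No new fit is made.

\section{Tripole pomeron-odderon model}

\subsection{The leading terms of the amplitude}

Spin is neglected, as in \cite{M13}. With $m$ the proton mass we put $s+t+u=4m^2$, $k^2=s/4-m^2$ and
\[
\mu=2m_\pi,\qquad s_0=8m^2,\qquad Y=\ln(s/s_0).
\]
The function $\theta_r(x)$ is the indicator of the disk $|x|\le r$ in the plane $x=(x_1,x_2)$. The unitarity disk is
\[
\U=\{h:|h|^2\le\re h\}=\{h:|h-\tfrac12|\le\tfrac12\}.
\]

The leading term of \cite{M13} is proportional to
\begin{equation}\label{old}
\xi^2\!\int\! d^2x\,\theta_r(x)\,e^{\xi x_1\sqrt t}=2\pi r\xi\,\frac{J_1(r\xi\sqrt{-t})}{\sqrt{-t}},
\end{equation}
with $\xi\simeq\ln(-is)$. In the $j$-plane this is $[(j-1)^2-r^2t]^{-3/2}$. It grows like $s^{r\sqrt t}$ at positive $t$, so it has no polynomial bound. We replace $x_1\sqrt t$ by $\omega(x_1\sqrt t)$, where
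\begin{equation}\label{omega}
\omega(z)=\nu[\psi(z)-1],\qquad \psi(z)=\frac{2}{1+\sqrt{1-z/\Lambda}},
\end{equation}
and $\nu=4\Lambda$. One has $|\omega|\le\nu$ in the plane cut along $[\Lambda,\infty)$, and $\omega(z)=z+z^2/2\Lambda+\dots$. The branch points are now at $j=1+\omega(\pm r\sqrt t)$ and still merge into a triple pole at $t=0$.

This choice preserves positivity. The dispersion relation for $\psi$ gives $\psi(z)=\E e^{zX}$ for $\re z<\Lambda$, where $\E$ denotes expectation and the random variable $X>0$ has the density $\pi^{-1}\int_\Lambda^\infty\im\psi(z'+i0)e^{-z'X}dz'$. Let $R_n$ be the sum of $n$ independent copies of $X$. Then
\begin{equation}\label{poisson}
e^{\xi\omega(z)}=\sum_{n\ge0}\pi_n(\xi)\,\E e^{zR_n},\quad \pi_n(\xi)=e^{-\nu\xi}\frac{(\nu\xi)^n}{n!}.
\end{equation}
Thus the disk acquires a random radius. It also follows that $\re\omega(z)\le\omega(|\re z|)$ for $|\re z|<\Lambda$.

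The input of the model consists of two radii $0<r_-<r_+<1/\mu$ and two functions,
\begin{equation}\label{input}
e(\xi)=e_0\xi^{-a},\qquad K_\xi(x)=\sum_j\xi^{-a_j}K_j(x).
\end{equation}
Here $e_0>0$, $0\le a\le\frac14$, $0\le a_j\le2$, and the sum is finite. The $K_j$ are bounded complex radial functions that vanish for $|x|>r_-$. We write $K_\xi=K_\xi^++iK_\xi^-$, where $K^\pm_\xi$ are formed with $\re K_j$ and $\im K_j$. We require that, for some $c>0$, all large real $y$ and all $x$,
\begin{equation}\label{margin}
|e(y)+K_y(x)-\tfrac12|\le\tfrac12-c\,y^{-1/4}.
\end{equation}

With vertices $v_{1,2}$ specified below, define
\begin{align}
\Phi_+&=\xi^2\!\int\! d^2x\,[v_1(t)e(\xi)\theta_{r_+}+v_2(t)K^+_\xi]\,e^{\xi\omega(x_1\sqrt t)},\nonumber\\
\Phi_-&=\xi^2\!\int\! d^2x\;v_2(t)K^-_\xi\,e^{\xi\omega(x_1\sqrt t)}.\label{Phi}
\end{align}
Both are even in $\sqrt t$. The energy variable is
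\[
\xi=\ln\bigl(1+\sqrt{1-s/s_0}\bigr)+\ln\bigl(1+\sqrt{1-u/s_0}\bigr).
\]
In the cut planes $\re\xi>0$ and $|\im\xi|<\pi$. At fixed $t$ and large physical $s$ one has $\xi=Y-i\pi/2+O(s^{-1/2})$. The pomeron and the odderon are
\begin{equation}\label{PO}
{\cal P}=-4s_0e^{\xi}\chi(\xi)\Phi_+,\qquad {\cal O}=2(u-s)\chi(\xi)\Phi_-,
\end{equation}
where $\chi(\xi)=1-e^{-\gamma\xi}$ and $0<\gamma\le1$. They are even and odd under $s\leftrightarrow u$. We put $T(s,t,u)={\cal P}+{\cal O}$.

\subsection{The secondary term and the full amplitude}

A weak exchange with intercept $\beta<1$ will secure unitarity at low energies and at very large $l$. Let
\begin{gather*}
g(t)=\int_{\mu^2}^{\mu_1^2}\frac{\sqrt{(t'-\mu^2)(\mu_1^2-t')}}{t'-t}\,dt',\\
f(s)=-\bigl(1+\sqrt{1-s/4m^2}\bigr)^{2\beta},
\end{gather*}
and let $\bar f$ be $f$ with $4m^2$ replaced by $\mu_2^2$. The full amplitude is
\begin{equation}\label{full}
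\begin{aligned}
A(s,t,u)&=B(s,t,u)+B(s,u,t),\\
B(s,t,u)&=T(s,t,u)+\varepsilon[f(s)+\bar f(u)]g(t).
\end{aligned}
\end{equation}

\subsection{Choice of the vertices and parameters}

Fix $r_0$ between $r_-$ and $r_+$, masses
\[
\mu<\mu_1<\mu_2<\mu_3<\min(1/r_+,2m),
\]
and any $M\ge\mu_3$. Since $\omega(z)\to z$ as $\Lambda\to\infty$, we can take $\Lambda>Mr_+$ so large that
\begin{equation}\label{Lambda}
\omega_1\equiv\omega(\mu_3r_+)<1,\qquad \omega(\kappa r_-)<\kappa r_0
\end{equation}
for all $\mu_2\le\kappa\le\mu_3$. Then fix $\beta$ with $\omega_1<\beta<1$.

The vertices are
\begin{equation}\label{vertex}
v_i(t)=e^{1-(1-t/M^2)^{1/4}}\int\frac{w_i(\kappa)\,d\kappa}{(1-t/\kappa^2)^{3/2}},
\end{equation}
where $w_1$ and $w_2$ are smooth probability densities supported in $[\mu_2,\mu_3]$ and $[M,2M]$. One integration by parts shows that the integral is bounded and continuous up to its cut. Hence the $v_i$ decrease faster than any power of $|t|$ in the whole cut plane. The odderon ${\cal O}$ has no singularity in $t$ below $M^2$.

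At $t=-q^2$ the exponential in (\ref{vertex}) is completely monotone in $q^2$. It is therefore a mixture of Gaussians, and so the Fourier transform of a probability distribution in the plane. The factor $(1+q^2/\kappa^2)^{-3/2}$ is the Fourier transform of $\varrho_\kappa(b)=\kappa^2e^{-\kappa|b|}/2\pi$.

\section{Confronting the model with analyticity, crossing and unitarity}

\subsection{The constraints}

One function describes both reactions: $A_{pp}(s,t)=A(s+i0,t,u)$ and $A_{\bar pp}(s,t)=A(u,t,s+i0)$. Put
\[
[F]_l=\frac12\int_{-1}^1F\,P_l(z)\,dz,\qquad \varkappa=\frac{k}{8\pi\sqrt s},
\]
with $t=-2k^2(1-z)$. The partial waves are $a_l=\varkappa[A_{\bar pp}]_l$ for $\bar pp$, and $a_l=\frac12\varkappa[A_{pp}]_l$ with even $l$ for $pp$. In both cases $\sigma_{tot}=\im A(s,0)/(2k\sqrt s)$.

We call $A$ \emph{admissible} if the following holds.
\begin{itemize}
\item[(i)] It is real analytic and polynomially bounded for $s\notin[4m^2,\infty)$ and $t,u\notin[\mu^2,\infty)$, with continuous boundary values in the physical regions.
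\item[(ii)] $A(s,t,u)=A(s,u,t)$.
\item[(iii)] $|a_l|^2\le\im a_l$, that is $-ia_l\in\U$, for both reactions, all $l$ and all $s>4m^2$.
\item[(iv)] $\int^\infty s^{-3}\,\im A(s,t)\,ds<\infty$ for both reactions and $0\le t<\mu^2$.
\end{itemize}
By (ii), condition (iii) covers all three channels. Condition (iv) is the Jin--Martin bound \cite{JM}, which we include in the definition.

The two fits of \cite{M13}, at their central values, violate (iii). Indeed, (iii) implies $\im A(s,t)\ge0$ for positive $t$ below the first singularity.

In Model II the first singularity is the pole at $t=1/b_2^{\cal P}=0.218$ GeV$^2$. Its coefficient in $\im A$ has the sign of $g_2^{\cal P}\sinh[\lambda\ln(z/z_0)]\cos(\pi\lambda/2)$, in the notation of that paper, where $\lambda=r_+/\sqrt{b_2^{\cal P}}=0.17$. Since $g_2^{\cal P}=-0.007$, positivity fails at every energy with $z>z_0$.

In Model I the odderon radius $0.682$ GeV$^{-1}$ exceeds the pomeron radius $0.281$ GeV$^{-1}$. At small $t>0$ the odd absorptive part then grows with a higher power of $s$ than the even one, so one of the two reactions eventually has $\im A<0$. These defects do not affect the quality of the fits, but they show that a new form is needed.

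\subsection{Results}

Following the scaling law of \cite{AKM}, we say that $A$ has the \emph{profile} $H=H_++iH_-$, an integrable radial function, if for every $\tau\ge0$
\begin{equation}\label{profile}
\lim_{s\to\infty}\frac{A_{pp}(s,-\tau^2/Y^2)}{4isY^2}=\int d^2x\,H(x)J_0(\tau|x|),
\end{equation}
and the same holds for $\bar pp$ with $H^*$ in place of $H$.

\begin{theorem}\label{t1}
A function $H$ is the profile of an admissible amplitude if and only if, almost everywhere,
\[
H_+^2+H_-^2\le H_+
\]
and $H$ vanishes outside a disk of radius $r<1/(2m_\pi)$. The amplitude can be taken in the form (\ref{full}), with the odderon ${\cal O}$ free of $t$-channel singularities below any prescribed mass.
\end{theorem}

\begin{theorem}\label{t2}
Let $\sigma_F=\pi/m_\pi^2$, let $S>0$, and let $D$ and $S_{el}$ be real. An admissible amplitude with
\[
A_{pp,\bar pp}(s,0)\simeq is(S\pm iD)Y^2,\qquad\sigma_{el}\simeq S_{el}Y^2
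\]
exists if and only if
\begin{equation}\label{region}
S^2+D^2<\sigma_FS_{el},\qquad S_{el}\le S.
\end{equation}
It can be chosen so that $\Delta\sigma=2\pi DY+o(Y)$.

Moreover, if $S^2+D^2<\sigma_FS$, then for any complex $c_1,c_0$ there are an admissible amplitude and $\delta>0$ with
\begin{equation}\label{fwd}
A_{pp}(s,0)=is[(S+iD)\xi_0^2+c_1\xi_0+c_0]+O(s^{1-\delta}),
\end{equation}
where $\xi_0=Y-i\pi/2$. For $\bar pp$ the three coefficients are complex conjugated.
\end{theorem}

The existence statements rest on the following result.

\begin{proposition}\label{p}
For every input (\ref{input}) obeying (\ref{margin}) there are $\varepsilon,\gamma>0$ for which (\ref{full}) is admissible. Its profile is $H=\lim_{y\to\infty}[e(y)\theta_{r_+}+K_y]$, and
\begin{gather}
\sigma_{el}=4Y^2\int|H|^2d^2x+o(Y^2),\label{el}\\
A_{pp,\bar pp}(s,0)=4is\,[\Phi_+\pm i\Phi_-]_{\xi=\xi_0,\,t=0}+O(s^{1-\delta})\label{fw}
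\end{gather}
for some $\delta>0$.
\end{proposition}

In the proofs $m=1$. Positive constants $c,C$ may change from line to line. They do not depend on $s,l,b,\varepsilon$ or $\gamma$.

\subsection{Unitarity at fixed impact parameter}

\begin{lemma}\label{l1}
Let $\xi=y+i\eta$ with $|\eta|\le\pi/2$. Let the number $\tilde e$ and the radial function $\tilde K$, which vanishes for $|x|>r_-$, differ from $e(y)$ and $K_y$ by at most $C_0/y$. Define $h$ by
\[
\int\! d^2b\,e^{iq\cdot b}h(b)=\xi^2\!\int\! d^2x\,[v_1\tilde e\,\theta_{r_+}+v_2\tilde K]\,e^{\xi\omega(iq\cdot x)},
\]
with $v_i=v_i(-q^2)$. Then $h(b)\in\U$ for all $b$ once $y\ge y_0(C_0)$. The same holds with $K_y^*$ in place of $K_y$.
\end{lemma}

\emph{Proof.} The set $\U$ is convex. By the remark after (\ref{vertex}) it suffices to replace $v_1$ and $v_2$ by the transforms of $\varrho_\kappa$ and $\varrho_{\kappa'}$, with estimates uniform in $\kappa\in[\mu_2,\mu_3]$ and $\kappa'\in[M,2M]$. By (\ref{poisson}), $h=h_1+h_2$, where
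\begin{align*}
h_1&=\tilde e\,\xi^2\sum_n\pi_n(\xi)G_n,\\
G_n&=\E\int d^2x\,\theta_{r_+}(x)\varrho_\kappa(b-R_nx),\\
h_2&=\xi^2\sum_n\pi_n(\xi)\,\E\int d^2x\,\tilde K(x)\varrho_{\kappa'}(b-R_nx).
\end{align*}

\emph{The interior.} Let $N$ be a Poisson variable with mean $\nu y$, and let $R=R_N$. Then $\E e^{zR}=e^{y\omega(z)}$. By the exponential Chebyshev inequality the event
\[
\Omega=\{|N-\nu y|\le y^{2/3},\ |R-y|\le y^{2/3}\}
\]
fails with probability at most $Ce^{-cy^{1/3}}$.

Put $m_n=\pi_n(\xi)/\pi_n(y)$. Then
\begin{equation}\label{mn}
\ln m_n=i\eta(n/y-\nu)+O(n/y^2),
\end{equation}
and $\E|m_N|^2=e^{\nu\eta^2/y}\le C$. By the Schwarz inequality the complement of $\Omega$ contributes $O(y^2e^{-cy^{1/3}})$ to $h_1$ and $h_2$. On $\Omega$ we have $m_N\xi^2/R^2=1+O(y^{-1/3})$. Changing variables from $x$ to $b'=b-Rx$, we get for all $b$
\begin{equation}\label{avg}
\begin{aligned}
h_1&=e(y)\langle\theta_{r_+}\rangle_\kappa+O(y^{-1/3}),\\
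h_2&=\langle K_y\rangle_{\kappa'}+O(y^{-1/3}).
\end{aligned}
\end{equation}
Here $\langle F\rangle_\kappa$ is the mean of $F((b-b')/R)$, with $b'$ distributed by $\varrho_\kappa$ and $R$ conditioned on $\Omega$.

If $|b|\le r_0y$, then $\langle\theta_{r_+}\rangle_\kappa=1-O(e^{-cy})$. So $h$ lies within $O(y^{-1/3})$ of an average of the values $e(y)+K_y(x)$. By (\ref{margin}) it belongs to $\U$.

\emph{The periphery.} Let $|b|\ge r_0y$. A step $R_{n+1}=R_n+X$ changes $\varrho_\kappa(b-R_nx)$ by a factor between $e^{-\kappa r_+X}$ and $e^{\kappa r_+X}$. Hence
\[
\lambda^{-1}\le G_{n+1}/G_n\le\lambda,\qquad\lambda=\psi(\mu_3r_+)=1+\omega_1/\nu.
\]
Since $\nu/\lambda\ge\nu-\omega_1$, the numbers $p_n=|\pi_n(\xi)|G_n$ obey
\[
\frac{(\nu-\omega_1)|\xi|}{n+1}\le\frac{p_{n+1}}{p_n}\le\frac{(\nu+\omega_1)|\xi|}{n+1}.
\]
Fix $\omega'$ between $\omega_1$ and $\beta$. The $p_n$ decrease geometrically away from the interval $|n/y-\nu|\le\omega'$. The terms with $|n/y-\nu|>\beta$ therefore form a fraction $O(e^{-cy})$ of $\sum p_n$. For the other terms (\ref{mn}) gives $|\arg\pi_n(\xi)|\le\pi\beta/2+o(1)$, which stays below $\pi/2$. With $G=y^2\sum p_n$ we obtain
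\begin{equation}\label{sector}
\re h_1\ge c\,e(y)G,\qquad|h_1|\le Ce(y)G.
\end{equation}

On $\Omega$ the disk of radius $r_+R$ contains the unit disk centered at $r_0y\,b/|b|$. Since $|\pi_n(\xi)|\ge\pi_n(y)$, this gives $G\ge ce^{-\kappa(|b|-r_0y)}$. On the other hand, $\varrho_{\kappa'}(b-R_nx)\le Ce^{\kappa(r_-R_n-|b|)}$ for $|x|\le r_-$. By (\ref{poisson}) and (\ref{Lambda}),
\[
|h_2|\le Cy^2e^{y\omega(\kappa r_-)-\kappa|b|}\le Ce^{-cy}\min(1,G).
\]
Together with (\ref{sector}) this gives $\re h\ge c_*|h|$ for a fixed $c_*>0$.

If $|h|\le c_*$, then $|h|^2\le\re h$. If $|h|>c_*$, then by (\ref{avg}) $h$ is within $O(y^{-1/3})$ of a real number between $c_*/2$ and $e(y)$. Since $e(y)\le1-cy^{-1/4}$ by (\ref{margin}), again $h\in\U$.

The statement for $K_y^*$ follows because (\ref{margin}) is invariant under conjugation. $\square$

\subsection{The exact partial waves}

Put $b_l=(l+\frac12)/k$. We insert the Mehler--Dirichlet integral
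\[
P_l(\cos\vartheta)=\frac1\pi\int_{-\vartheta}^{\vartheta}\frac{e^{i(l+1/2)\phi}\,d\phi}{\sqrt{2\cos\phi-2\cos\vartheta}}
\]
in $[F]_l$, set $p=k\phi$ and exchange the integrations. The result is the exact formula
\begin{equation}\label{mehler}
[F]_l=\frac{1}{4\pi k^2}\int_{-\pi k}^{\pi k}\!\!dp\,e^{ipb_l}\cos\frac{p}{2k}\int_{-2k}^{2k}\!\!dp'F(t),
\end{equation}
in which $-t=4k^2\sin^2(p/2k)+p'^2\cos^2(p/2k)$.

The integrand has period $2\pi k$ in $p$, so the contour may be shifted upward. The point $t$ lies on the segment from $-4k^2\sin^2(p/2k)$ to $-4k^2$. It therefore stays in an ellipse with foci $0$ and $-4k^2$.

Let ${\cal E}$ be the closed ellipse of this family with right extremity $\mu_1^2$, and let $\phi_1=2\,\mathrm{arcsinh}(\mu_1/2k)$. If $F$ is holomorphic on ${\cal E}$, a shift by $ik\phi_1$ gives
\begin{equation}\label{ellipse}
|[F]_l|\le2e^{-l\phi_1}\max_{\cal E}|F|.
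\end{equation}

Let $T$ now stand for ${\cal P}+{\cal O}$ in the $pp$ case and for ${\cal P}-{\cal O}$ in the $\bar pp$ case. Let $T^0(t)$ be $T$ with $u$ frozen at $4m^2-s$. Define $h$ by
\[
T^0(-q^2)=8ik\sqrt s\int d^2b\,e^{iq\cdot b}h(b).
\]

\begin{lemma}\label{l2}
There is $s_1$, independent of $\gamma$, such that for $s\ge s_1$ and all $l$
\begin{gather}
h(b_l)\in(1-1/y)\,\U,\label{inU}\\
|\varkappa[T]_l-ih(b_l)|\le C\gamma s^{\beta-1}e^{-l\phi_1}.\label{err}
\end{gather}
Here $y=Y+o(1)$ is the real part of the frozen $\xi$.
\end{lemma}

\emph{Proof.} Write the frozen $\xi$ as $y+i\eta$, so that $|\eta|\le\pi/2$. We have $|\chi(\xi)-\chi(y)|\le\gamma|\eta|e^{-\gamma y}$ and $\chi(y)\ge\gamma ye^{-\gamma y}$. Hence $\chi(\xi)/\chi(y)=1+O(1/y)$ uniformly in $\gamma$. The kinematic factors in (\ref{PO}), divided by $8ik\sqrt s$, equal $1$ and $i$ up to $O(s^{-1/2})$. So Lemma \ref{l1} applies to $h/[\chi(y)(1-1/y)]$. Since $0<\chi(y)<1$, (\ref{inU}) follows.

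For (\ref{err}) we compare (\ref{mehler}) with the Fourier integral
\[
8ik\sqrt s\,h(b_l)=\frac1{4\pi^2}\int dp\,dp'e^{ipb_l}\,T^0(-p^2-p'^2).
\]
In both we shift $p$ by $i\mu_1$. This produces the factor $e^{-\mu_1b_l}\le e^{-l\phi_1}$. For large $s$ all arguments $t$ then lie in the convex region $|\re\sqrt t|<\mu_2$, at a distance from its boundary that is bounded below. They obey $|t|\ge c(|p|^2+p'^2)-C$.

In this region $\re\omega(x_1\sqrt t)\le\omega_1$. Also $|\chi|\le\gamma|\xi|$. Thus $T$ and $T^0$ are bounded by
\begin{equation}\label{Tb}
C_n\gamma Y^3s^{1+\omega_1}(1+|t|)^{-n}
\end{equation}
for every $n$. For $|t|\le s^{1/2}$ the same bound holds for their derivatives with respect to $\xi$ and, by Cauchy's estimate, with respect to $t$.

Let $4\epsilon=\beta-\omega_1$. Outside the square $|\re p|,|p'|\le s^{\epsilon/2}$ both integrals are $O(\gamma s^{-1})$ by (\ref{Tb}). Inside it the two values of $t$ differ by $O(s^{2\epsilon-1})$. The cosine differs from $1$ by $O(s^{\epsilon-1})$. Freezing $u$ changes $\xi$ and $(u-s)/s$ by $O(s^{\epsilon-1})$. The square has area $4s^\epsilon$, so the two double integrals differ by at most $C\gamma Y^3s^{\omega_1+3\epsilon}e^{-l\phi_1}$. Multiplication by $\varkappa/4\pi k^2$ gives (\ref{err}). $\square$

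\emph{Proof of Proposition \ref{p}.} Property (i) holds because $\omega$ and the vertices are bounded and $|\xi|\le C+\ln(1+|s|+|u|)$. Property (ii) is explicit. Property (iv) follows from (\ref{Tb}) and $\omega_1<1$, the other terms being $O(s^\beta)$.

We turn to (iii). Put $g_l=[g]_l$. It is a positive superposition of the functions $Q_l(1+t'/2k^2)/2k^2$, where
\[
Q_l\Bigl(1+\frac{t'}{2k^2}\Bigr)=\int_{\sqrt{t'}}^\infty\frac{k\,e^{-(2l+1)\,\mathrm{arcsinh}(\kappa/2k)}\,d\kappa}{\sqrt{(k^2+\kappa^2/4)(\kappa^2-t')}}.
\]
Keeping only $\kappa\le\mu_1$ gives a lower bound. The inequality $g(t)\le C/(1+|t|)$ for $t\le0$ gives an upper bound. For all $s>4m^2$ and all $l$,
\begin{equation}\label{gl}
cs^{-1}e^{-l\phi_1}\le g_l\le Cs^{-1}\ln s.
\end{equation}

By (\ref{full}) the partial waves are
\begin{align*}
a_l^{pp}/\varkappa={}&[T]_l+\varepsilon f(s)g_l+\varepsilon[\bar f(u)g(t)]_l,\\
a_l^{\bar pp}/\varkappa={}&[T]_l+\varepsilon\bar f(s)g_l+\varepsilon[f(u)g(t)]_l\\
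&+\varepsilon g(s)[f(u)+\bar f(t)]_l+[T(u,s,t)]_l.
\end{align*}
We estimate the terms in turn.

(a) From the explicit forms, $\im f(s)\ge c\varkappa s^\beta$ and $\im\bar f(s)\ge cs^\beta$. Both moduli are at most $Cs^\beta$.

(b) The term $[f(u)g(t)]_l$ is real. In the integral for $g$ put $u'=-4k^2-t'$ and write
\[
\frac{f(u)}{t'-t}=\frac{f(u')}{t'-t}+\frac{f(u)-f(u')}{u-u'}.
\]
The first part contributes at most $Cs^\beta g_l$. The second is holomorphic on ${\cal E}$ and is $O(s^{\beta-1})$ there, because $|u'|$ is of order $s$. By (\ref{ellipse}) and (\ref{gl}) it obeys the same bound. The same argument applies to $\bar f(u)g(t)$. The term $g(s)[f(u)+\bar f(t)]_l$ is real since $s>\mu_1^2$. It is at most $Cs^\beta g_l$ by (\ref{ellipse}), since $|g(s)|\le C/s$.

(c) In $T(u,s,t)$ the vertices are evaluated at $s$ and fall faster than any power. The other factors are $\gamma$ times at most a fixed power of $s$ on ${\cal E}$. By (\ref{ellipse}) this term contributes at most $C\gamma g_l$.

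(d) For $s<s_1$ we have $|T|\le C\gamma$ on ${\cal E}$, so $|[T]_l|\le C\gamma g_l$. For $s\ge s_1$ we use (\ref{err}). In the $pp$ channel $[T]_l$ is real for $s<s_0$, while $\varkappa\ge c$ for $s\ge s_0$.

Write $a_l=ih(b_l)+d_l$ for $s\ge s_1$, and $a_l=d_l$ for $s<s_1$. If $\gamma/\varepsilon$ is small enough, (a)--(d) give
\begin{equation}\label{dl}
\im d_l\ge c\varepsilon\varkappa^2s^\beta g_l,\qquad|d_l|\le C\varepsilon\varkappa s^\beta g_l.
\end{equation}
Hence $|d_l|^2/\im d_l\le C\varepsilon s^{\beta-1}\ln s$. For small $\varepsilon$ this is at most $1$ when $s<s_1$, and at most $1/y$ when $s\ge s_1$. In the first case $-ia_l\in\U$ directly. In the second case convexity and (\ref{inU}) give
\[
-ia_l\in(1-1/y)\,\U+(1/y)\,\U=\U.
\]
This proves (iii).

Equations (\ref{profile}) and (\ref{fw}) follow from (\ref{Phi}) and (\ref{PO}), since $\xi\omega(ix_1\tau/Y)\to ix_1\tau$ and $\chi=1+O(s^{-\gamma})$.

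Finally, $A-T^0$ has norm $o(s)$ in $L^2(dt)$ over the physical range of $t$, which for $pp$ is the forward hemisphere. Plancherel's theorem then reduces (\ref{el}) to the convergence of $h(Yx)$ to $H(x)$, or to $H^*(x)$, in $L^2$. On $\Omega$ we have $R/Y\to1$, and the rescaled vertex distributions tend to a delta function. The complement of $\Omega$ is negligible in $L^1$. So $h(Yx)$ converges in $L^1$, and also in $L^2$ because $|h|\le1$. $\square$

\subsection{Proof of the theorems}

\emph{Sufficiency.} Let $H$ obey the conditions of Theorem \ref{t1}. Take $r_-=r$, any $r_+$ between $r$ and $1/\mu$, and
\[
e(\xi)=\tfrac12\xi^{-1/4},\qquad K_\xi=(1-\xi^{-1/4})H.
\]
Then $e(y)+K_y-\frac12=(1-y^{-1/4})(H-\frac12)$. So (\ref{margin}) holds, and Proposition \ref{p} gives the amplitude.

If (\ref{region}) holds, take $H=h\theta_r$ with
\[
4\pi r^2=\frac{S^2+D^2}{S_{el}},\qquad h=\frac{S+iD}{4\pi r^2}.
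\]
Then $r<1/\mu$ and $|h|^2/\re h=S_{el}/S\le1$. Equations (\ref{el}) and (\ref{fw}) give the required coefficients and $\Delta\sigma=2\pi DY+o(Y)$.

For (\ref{fwd}) take
\[
e=\frac{S}{4\pi r_+^2},\qquad K_\xi=\frac{iD+c_1/\xi+c_0/\xi^2}{4\pi r_-^2}\,\theta_{r_-}.
\]
Since $S^2+D^2<\sigma_FS$, condition (\ref{margin}) holds when both radii are close to $1/\mu$.

\emph{Necessity.} Let $A$ be admissible, and consider $\bar pp$ scattering. At fixed $s$ the boundary value is holomorphic in the cut $t$-plane, by (i) and Vitali's theorem. The first step follows \cite{LM,AKM}.

Fix $0.9\mu<\kappa<\kappa'<\mu$. By (iv) there is a sequence $s\to\infty$ on which $\im A(s,\kappa'^2)\le s^2$. We work on this sequence. Laplace's integral for $P_l$ gives $P_l(1+\kappa'^2/2k^2)\ge ce^{\kappa l/k}$ at large $k$. Therefore
\[
\sum_l(2l+1)|a_l|^2e^{\kappa l/k}\le Cs^2.
\]
Let $L=kY/\kappa$ and $0\le\sigma\le\mu/4$. The Schwarz inequality gives
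\begin{equation}\label{tail}
\sum_{l>L}(2l+1)|a_l|e^{\sigma l/k}\le CY^{1/2}s^{1+\sigma/\kappa}.
\end{equation}
The sum over $l\le L$ is at most $CY^2s^{1+\sigma/\kappa}$, since $|a_l|\le1$.

Define $H_s(x)=-ia_l$ for $l\le kY|x|<l+1$. By (\ref{tail}) with $\sigma=0$, the $L^1$ norm of $H_s$ outside $|x|\le1/\kappa$ tends to zero. Inside this disk a subsequence converges weakly to a function $H'$. It has values in $\U$ because $\U$ is closed and convex. The relation $P_l(1-\tau^2/2k^2Y^2)=J_0(\tau l/kY)+o(1)$ shows that, along the subsequence, $A_{\bar pp}(s,-\tau^2/Y^2)/4isY^2$ tends to the Fourier transform of $H'$. If $A$ has the profile $H$, then $H'=H^*$.

It remains to show that the support is strictly smaller than $1/\mu$. The function
\[
V(q)=Y^{-1}\ln|A_{\bar pp}(s,-q^2)|-1
\]
is subharmonic. On bounded sets $V\le N_0+o(1)$, where $N_0$ is the degree in (i). Since $|P_l(\cos\vartheta)|\le e^{l|\im\vartheta|}$, the sums above give
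\begin{equation}\label{V}
V(q)\le|\im q|/\kappa+o(1)
\end{equation}
for bounded $q$ with $|\im q|\le\mu/5$.

Consider the half-disk $|q-q_0|<q_0$, $\im q>0$, with $q_0$ real and large. It meets no cut, and $V\le o(1)$ on its diameter. Near its center the harmonic measure of the arc is at most $C\,\im q/q_0$. So for a fixed large $q_0$, depending only on $N_0$ and $\mu$,
\[
V(q)\le\im q/2\mu+o(1)
\]
on the segment $\re q=q_0$, $0\le\im q\le\mu/5$.

Apply the maximum principle to $V-\im q/\kappa$ in the rectangle $|\re q|\le q_0$, $0\le\im q\le\mu/5$. Use the last bound on its right side and (\ref{V}) on the other sides. With $\sigma=\mu/10$ this gives
\[
V(i\sigma)\le\sigma/\kappa-c_*+o(1),
\]
where $c_*>0$ does not depend on $\kappa$.

Suppose that $H'$ is nonzero on a set of positive measure in $|x|>x_0$. Then $\re H'>0$ on that set, so
\[
\sum_{l\ge kYx_0}(2l+1)\,\im a_l\ge csY^2.
\]
Positivity of the partial wave series at $t=\sigma^2$ gives $V(i\sigma)\ge\sigma x_0-o(1)$. Hence $H'$ is supported in $|x|\le r=1/\kappa-c_*/\sigma$. This is less than $1/\mu$ if $\kappa$ was chosen close to $\mu$. Theorem \ref{t1} is proved.

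Under the hypotheses of Theorem \ref{t2} we have $S-iD=4\int H'd^2x$. Weak convergence gives $S_{el}\ge4\int|H'|^2d^2x>0$. The Schwarz inequality then yields
\[
S^2+D^2\le4\pi r^2S_{el}<\sigma_FS_{el}.
\]
The bound $S_{el}\le S$ is immediate from (iii). $\square$

\subsection{Consequences for the odderon}

Table \ref{tab} shows three disk profiles realized by Theorem \ref{t1}. We draw five inferences.

\begin{table}[h]
\caption{Asymptotic values for the profile $H=h\theta_r$, $r<1/\mu$.}
\label{tab}
\begin{tabular}{c|cccc}
$h$ & $\sigma_{tot}/r^2Y^2$ & $\sigma_{el}/\sigma_{tot}$ & $\rho^{pp}$ & $\Delta\sigma/r^2Y$\\
\hline
$1/2$ & $2\pi$ & $1/2$ & $0$ & $0$\\
$(1+i)/4$ & $\pi$ & $1/2$ & $-1$ & $2\pi^2$\\
$(1+i)/2$ & $2\pi$ & $1$ & $-1$ & $4\pi^2$
\end{tabular}
\end{table}

\begin{itemize}
\item A maximal odderon is compatible with every limit of $\sigma_{el}/\sigma_{tot}$ in $(0,1]$ and every limit of $\rho^{pp}=-D/S$. It suffices to take $S$ small in (\ref{region}). The restriction quoted in \cite{M13} therefore does not hold in that generality. There is no conflict with \cite{Troshin}, which assumes that the profile itself equals $\frac12$ or $1$.

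\item Condition (\ref{region}) gives $|D|<\sigma_F/2$. So the coefficient of $\ln s$ in $|\Delta\sigma|$, for a tripole odderon, is below $\pi^2/m_\pi^2$, and this constant is the best possible. The odderon radius can approach $Y/2m_\pi$ even if ${\cal O}$ has no singularity below the three-pion threshold, or below any higher mass.

\item The forward fit of \cite{MN18} has $S=0.250$ mb and $D=0.051$ mb, while $\sigma_F\approx63$ mb. By (\ref{fwd}), all six of its pomeron and odderon coefficients are those of an admissible amplitude. The pomeron of Model II in \cite{M13} has height $g_1^{\cal P}/2\pi r_+^2=0.41$. It admits a maximal odderon of any height up to $0.49$ in modulus inside the same radius.

\item The amplitude (\ref{full}) has neither of the defects found in \cite{Petrov}. No physical $\bar pp$ wave vanishes, by (\ref{dl}). In a $t$-channel projection near $t=0$ the variables $s$ and $u$ stay near $[0,4m^2]$, away from the cuts of $\xi$. Hence ${\cal P}$ and ${\cal O}$ contribute to each physical wave, including the $P$-wave, a function that is regular at $t=0$.

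\item Even a black disk allows $\Delta\sigma\to\infty$. Take $e=\frac12$ and $K_\xi=i\xi^{-a}\theta_{r_-}$ with $0<a<1$. The profile is $\frac12\theta_{r_+}$, and (\ref{fw}) gives $\Delta\sigma\simeq4\pi^2(2-a)r_-^2Y^{1-a}$. Blackness is approached here logarithmically, not as a power of $s$ as assumed in \cite{KMR}.
\end{itemize}

\section{Conclusion}

We have given the tripole pomeron-odderon model a form that is Mandelstam analytic, crossing symmetric and consistent with partial wave unitarity in all channels at all energies. The essential change is the bounded trajectory (\ref{omega}), which keeps the triple pole and turns the disk into an average of disks. The odderon need not vanish at $t=0$. Theorem \ref{t1} determines all its possible scaling forms, and Theorem \ref{t2} the exact range of its strength.

The scope of the result is limited in three ways. Spin is neglected. Unitarity is imposed as the two-body inequality, so neither the elastic equality below the inelastic threshold nor the multiparticle argument of \cite{KMR} is addressed. The constants $\varepsilon$ and $\gamma$ are small and have not been estimated, so the asymptotic regime may begin far above LHC energies and (\ref{full}) is not offered as a description of the data.

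Within these limits the maximal odderon is consistent. Any argument against it has to use information beyond conditions (i)--(iv).

\end{document}
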